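# Threshold radiation from spherical collapse to an extremal R-N black hole for a charged scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Cao and Gao found, in the geometrical optics approximation, that a collapse to an extremal Reissner–Nordström (R-N) black hole leaves each non-superradiant wave packet of a charged scalar field empty at late times, up to an error smaller than any inverse power of time. We solve the problem without that approximation for charged null shells of arbitrary profile whose horizon forms in the flat interior. Their estimate holds for the exact field and extends to superradiant packets. Nevertheless, the hole can emit infinitely many non-superradiant particles. In the partial wave $(l,m)$, the number emitted over all time just above the threshold $\omega=qQ/M$ is finite if and only if $qQ\le l+\frac12$. For larger charge it diverges logarithmically, with an explicit coefficient that does not depend on the profile of the shell.

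## 1 Introduction

A black hole formed by collapse emits thermal radiation at a temperature proportional to its surface gravity [1, 2]. An extremal hole is therefore expected to emit only in superradiant modes. For charged fields this emission was computed by Gibbons [3], and for an extremal shell by Vanzo [4].

Whether the other modes are really empty has been examined several times. Liberati, Rothman and Sonego [5] obtained a non-thermal spectrum from a moving mirror model. Gao [6] used normalized wave packets and found that their occupation decays faster than any power of time. Zhang, Cao and Gao [7] extended this to non-superradiant packets of a charged field. Both papers rely on geometrical optics and treat the transmission amplitude as constant across the packet.

Later work on neutral fields includes transient fluxes [8] and exact mirror spectra, which contain infinitely many soft quanta [9]. Alford [10] treated the neutral field rigorously in four dimensions and obtained an integrable rate of decay in the extremal case. For charged fields, stationary pair production [11, 12] and classical late-time behaviour [13, 14] have been studied in detail. To our knowledge, the total number of charged non-superradiant particles has not been determined. It cannot be read off from [7], whose constants are not uniform as the frequency approaches the threshold.

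We use the charged Vaidya metric
$$
ds^2=D\,dv^2-2\,dv\,dr-r^2d\Omega^2,\qquad D=1-\frac{2M(v)}{r}+\frac{Q(v)^2}{r^2}. \tag{1}
$$
The functions $M(v)$ and $Q(v)$ are bounded and piecewise continuous. They vanish for $v<-\tau$ and equal $1$ for $v>0$. In these units the charge $q>0$ of the massless field stands for $qQ$, and the superradiant range is $0<\omega<q$.

Put $x=r-1$ on the cone $v=0$. Let $r=\rho(v,x)$ be the outgoing rays, so that $\partial_v\rho=D/2$ and $\rho(0,x)=1+x$. We assume that the event horizon forms in the flat region, that is, $\rho(v,0)>0$ for $-\tau\le v\le0$. This is automatic for a thin shell, $\tau=0$.

Throughout, $(l,m)$ is fixed and
$$
\nu=\sqrt{(l+\tfrac12)^2-q^2},\qquad \nu=i\delta\ \text{ with }\delta>0\ \text{ if } q>l+\tfrac12 . \tag{2}
$$
Let $\mathcal N(\omega)\,d\omega$ be the expected number of particles emitted over all time. We show that $\mathcal N$ is integrable at $\omega=q^+$ when $q\le l+\frac12$, and that otherwise
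$$
\int_{q+k_0}^{q+1}\mathcal N(\omega)\,d\omega\;\sim\;\frac{\delta}{2\pi\left(1+e^{2\pi q}\cosh2\pi\delta\right)}\,\ln\frac1{k_0},\qquad k_0\downarrow0 . \tag{3}
$$

The calculation differs from [6, 7] in two ways. The field is propagated through the collapse by its exact equation, and the estimates are uniform up to the threshold. Conventions and auxiliary lemmas are collected in the appendices.

## 2 Calculation of particle creation

### 2.1 Wave packets at future null infinity

Write $\phi=r^{-1}\psi(v,r)Y_{lm}$. Choose the gauge in which the covariant derivatives are $\partial_r$ and $\partial_v+i\Phi$, with $\Phi=qQ(v)/r$. The wave equation is
$$
\partial_r\Big[\Big(\partial_v+\frac D2\partial_r+i\Phi\Big)\psi\Big]=W\psi,\qquad 2W=\frac{l(l+1)}{r^2}+\frac{\partial_rD}{r}+i\partial_r\Phi . \tag{4}
$$

For $v\ge0$ and real $\omega\ne0,q$, set $x=r-1$ and
$$
k=\omega-q,\qquad\sigma=\omega+k,\qquad\Theta=\omega x+\sigma\ln x-\frac kx .
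$$
Then $\psi=e^{-i\omega v}e^{i\Theta}(1+x)x^{-1/2}w(x)$ solves (4) if and only if
$$
(x\partial_x)^2w=\Big[(l+\tfrac12)^2-\Big(\omega x+\sigma+\frac kx\Big)^2\Big]w. \tag{5}
$$
The theorem in Appendix B gives solutions $w_H\sim x^{1/2}e^{i\Theta}$ as $x\to0$ and $w_\infty\sim x^{-1/2}e^{i\Theta}$ as $x\to\infty$. Write $w_H=Aw_\infty+B\bar w_\infty$. Constancy of $\mathrm{Im}(x\bar ww')$ gives $k=\omega(|A|^2-|B|^2)$, and $A\neq0$ by Lemma 2. With $T=1/A$ and $R=B/A$, the greybody factor is
$$
\gamma(\omega)=1-|R|^2=\frac k\omega|T|^2. \tag{6}
$$
The mode $h_\omega=Te^{i\Theta}(1+x)x^{-1/2}w_H$ satisfies
$$
h_\omega=\begin{cases}Te^{2i\Theta}\,[1+O(x)],&x\to0,\\ e^{2i\Theta}\,[1+O(1/x)]+R\,[1+O(1/x)],&x\to\infty.\end{cases} \tag{7}
$$
The brackets are smooth up to the endpoint, in $(\omega,x)$ and in $(\omega,1/x)$ respectively.

Let $r_*=x+2\ln x-1/x$ and $u=v-2r_*$. Then $e^{-i\omega v+2i\Theta}$ equals $e^{-i\omega u}$ times a gauge phase independent of $\omega$. Take a smooth $g$ with $\int|g|^2=1$, compactly supported in one of $(-\infty,0)$, $(0,q)$, $(q,\infty)$. The packet
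$$
\psi_n=\int g(\omega)\,e^{i\omega n}\,e^{-i\omega v}h_\omega(x)\,\frac{d\omega}{\sqrt{4\pi|\omega|}} \tag{8}
$$
is normalized on $\mathscr I^+$, where its profile is a fixed function of $u-n$. It vanishes to infinite order on the horizon, and we extend it by zero inside.

### 2.2 Exact propagation to past null infinity

Let $F(v)$ be the value of $\psi$ on $\mathscr I^-$. For $v\ge0$ it is given by the reflected term in (7). We now express $F$ for $v<0$ in terms of $\psi_0(x)=\psi(0,1+x)$ and $c=F(0)$.

**Inside the shell.** For $-\tau\le v\le0$ put
$$
\chi(v,x)=\int_v^0\Phi(v',\rho(v',x))\,dv',\qquad \Psi(v,x)=e^{-i\chi}\psi(v,\rho(v,x)),\qquad\mu=e^{i\chi}W\,\partial_x\rho .
$$
The functions $\rho,\chi,\mu$ are smooth in $x\ge0$, and $\partial_x\rho>0$. At large $x$ we have $\rho=x+O(1)$ and $\chi=O(x^{-1})$, while $\partial_x\rho-1$, $\partial_x\chi$ and $\mu$ are $O(x^{-2})$.

Equation (4) reads $\partial_x(e^{i\chi}\partial_v\Psi)=\mu\Psi$. Since $\psi$ vanishes on the horizon,
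$$
\Psi=\psi_0+\mathcal V\Psi,\qquad(\mathcal V\Psi)(v,x)=-\int_v^0dv'\,e^{-i\chi(v',x)}\int_0^x(\mu\Psi)(v',x')\,dx' . \tag{9}
$$
Letting $x\to\infty$ gives
$$
F(v)=c+(\mathcal V\Psi)(v,\infty),\qquad-\tau\le v\le0. \tag{10}
$$

**In the flat region.** The regular solution with incoming data $F$ is
$$
\psi=\int_{v-2r}^vF'(s)\,P_l\Big(1-\frac{v-s}{r}\Big)ds .
$$
Put $\psi_1(r)=\psi(-\tau,r)$ and $c_1=F(-\tau)$. The map from $c_1-F(-\tau-2r)$ to $\psi_1(r)$ commutes with dilations. It multiplies $r^s$ by
$$
\mathfrak m(s)=s\int_0^1t^{s-1}P_l(1-2t)\,dt=\prod_{j=1}^l\frac{j-s}{j+s}.
$$
Finite-energy data correspond to the Mellin line $\mathrm{Re}\,s=\frac12$. There $|\mathfrak m|$ is bounded above and below, so the map is invertible. Writing $1/\mathfrak m=(-1)^l+\sum_jd_j/(j-s)$ and using $\mathfrak m(0)=1$, we get
$$
F(-\tau-2r)=-\Big[(-1)^l+\sum_{j=1}^ld_jH_j\Big](\psi_1-c_1)(r),\qquad H_jf(r)=\int_r^\infty\Big(\frac r{r'}\Big)^jf(r')\frac{dr'}{r'}. \tag{11}
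$$

Equations (9)–(11) are exact. The ray labelled $x$ leaves $\mathscr I^-$ at $v=V(x)=-\tau-2\rho(-\tau,x)$. Transport along these rays alone would give the function $\mathcal P\psi_0$ defined by
$$
(\mathcal P\psi_0)(V(x))=(-1)^{l+1}e^{i\chi(-\tau,x)}\psi_0(x),\qquad \mathcal P\psi_0=0\ \text{ for }v>V(0). \tag{12}
$$
Lemma 3 controls the difference between $F$ and this expression.

Fix a smooth cutoff $\eta(x)$ equal to $1$ for $x\le1$ and to $0$ for $x\ge2$. We split $F=F^{\rm near}+F^{\rm far}$. The near part comes from the data $(\eta\psi_0,0)$ and vanishes for $v>0$. The far part comes from $((1-\eta)\psi_0,c)$ and equals $F$ for $v>0$.

### 2.3 Particle creation at late times

By Appendix A, the occupation number of (8) is $N_n=\|F\|_\mp^2$ for $\pm\omega>0$. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-J})$ for every $J$ as $n\to+\infty$. The reflected wave is
$$
F^{\rm ref}(v)=\int gR\,e^{-i\omega(v-n)}\frac{d\omega}{\sqrt{4\pi|\omega|}} .
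$$
It is a Schwartz function of $v-n$, so $c=F^{\rm ref}(0)=O(n^{-\infty})$.

For $x\ge1$ we have $r_*\ge0$. Insert (7) in (8) at $v=0$ and integrate by parts in $\omega$. The outgoing term has phase $\omega(n+2r_*)$ and is $O((n+x)^{-\infty})$. The reflected term is $c+O(n^{-\infty})/x$. The same bounds hold for the $x$-derivative of $\psi_0-c$. Lemma 3(b), used with the two parameter values $\pm1$, gives
$$
\|F^{\rm far}-F^{\rm ref}\|_{H^1(\mathbb R)}=O(n^{-\infty}).
$$

For the near part, apply Lemma 3(c) to the family $\eta h_\omega$. For any $J$, its image on $\mathscr I^-$ is $\mathcal Pf_\omega+E_\omega$, where $E_\omega$ is $C^J$ in $\omega$ with values in $H^1$.

If $k>0$, Lemma 1 applies to $\mathcal Pf_\omega$ with $\xi=V(0)-v$ and $\varphi=-2k/x$. It shows that the negative-frequency part of $\mathcal Pf_\omega$ is smooth in $\omega$ in the norm $\|\cdot\|_-$. If $k<0$, complex conjugation gives the same for $\|\cdot\|_+$. Integrating by parts $J$ times against $ge^{i\omega n}$ gives
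$$
\|F-F^{\rm ref}\|_\mp=O(n^{-\infty})\qquad\text{for }\pm k>0. \tag{13}
$$

For non-superradiant packets, $\omega$ and $k$ have the same sign. Since $F^{\rm ref}$ has no frequencies of the opposite sign, (13) bounds $N_n$ directly. For superradiant packets, (13) gives $\|F\|_+^2=\int|g|^2|R|^2+O(n^{-\infty})$, and $N_n=\|F\|_+^2-1$ by (A3). We have proved the following.

**Result 1.** *For every packet (8), of particles or antiparticles,*
$$
N_n=\int_0^q|g(\omega)|^2\big(|R(\omega)|^2-1\big)\,d\omega+O(n^{-\infty}). \tag{14}
$$

The limit agrees with [3, 4]. For non-superradiant packets, (14) is the estimate of [7], now for the exact field.

### 2.4 The total spectrum

Let $\omega<0$ or $\omega>q$. Let $F_\omega$ be the function given by (9)–(11) for the data $(h_\omega,R)$, continued as $Re^{-i\omega v}$ for $v>0$.

By (7), $(\partial_x-2i\omega)(h_\omega-R)=O(1/x)$ at infinity. Lemma 3(a), Lemma 3(b) and (A2) therefore give
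$$
\|F_\omega-\mathcal P(\eta h_\omega)\|_\mp\le C\big(1+\|\eta h_\omega\|_{L^2}\big),\qquad\pm\omega>0. \tag{15}
$$
The constant is locally uniform in $\omega$. It also stays bounded as $k\downarrow0$, because $|R|\le1$ and $w_\infty$ is regular at $k=0$ on $x\ge1$. By Lemma 1, $\|\mathcal P(\eta h_\omega)\|_\mp$ is locally bounded for $k\neq0$. Hence
$$
\beta(\omega,p)=\sqrt{\frac{p}{2\pi|\omega|}}\;\hat F_\omega(\mp p),\qquad\mathcal N(\omega)=\int_0^\infty|\beta(\omega,p)|^2dp \tag{16}
$$
define a finite, locally bounded function $\mathcal N$.

The map from the data to $F$ is continuous by Lemma 3, so it commutes with integration over $\omega$. A packet with frequency profile $g$ thus has occupation number
$$
N[g]=\int_0^\infty\Big|\int g(\omega)\beta(\omega,p)\,d\omega\Big|^2dp .
$$
For a compact non-superradiant interval $I$, this extends by continuity to all $g\in L^2(I)$. For any orthonormal basis $\{g_i\}$ of $L^2(I)$, Parseval's identity gives
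$$
\sum_iN[g_i]=\int_I\mathcal N(\omega)\,d\omega .
$$
So $\mathcal N$ is the number of quanta per unit frequency emitted over all time.

### 2.5 The greybody factor at the threshold

From now on $k\downarrow0$. The forms of $\gamma$ found in this subsection are familiar from matched asymptotic expansions, going back to Starobinsky's work on extremal Kerr [15]. We derive them because we also need uniform bounds on the modes.

Put $\varepsilon=\sqrt{\omega k}$, and let a dot denote $z\partial_z$. Let $y$ solve
$$
\ddot y=\big[(l+\tfrac12)^2-(z+\sigma+\varepsilon^2/z)^2\big]y,\qquad y\sim z^{-1/2-i\sigma}e^{-iz}\quad(z\to\infty).
$$
Equation (5) is invariant under $x\mapsto k/(\omega x)$, a form of the Couch–Torrence inversion [16]. Thus
$$
w_H=k^{1/2+i\sigma}y(k/x),\qquad \bar w_\infty=\omega^{1/2+i\sigma}y(\omega x).
$$
Evaluating their Wronskian where $k/x=\omega x=\varepsilon$ gives the exact formulas
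$$
T=\frac{-i\omega\,\varepsilon^{-1-2i\sigma}}{\Lambda},\qquad\gamma=|\Lambda|^{-2},\qquad\Lambda(k)=y(\varepsilon)\dot y(\varepsilon). \tag{17}
$$

At $k=0$ the equation becomes $\ddot Y=(\nu^2-2qz-z^2)Y$. Its solution is a Whittaker function,
$$
Y(z)=2^{iq}e^{-\pi q/2}z^{-1/2}W_{-iq,\nu}(2iz).
$$
Set $\lambda=\mathrm{Re}\,\nu$ if $\nu\ne0$, and $\lambda=\frac18$ if $\nu=0$. In the variable $t=-\ln z\ge0$, the propagator of $\ddot y=\nu^2y$ is $O(e^{\lambda t})$.

On $k/2\le z\le1$ the coefficient in the equation for $y$ differs from $\nu^2$ by $O(z+k/z)$, whose integral in $t$ is bounded uniformly in $k$. It differs from the coefficient for $Y$ by $O(k/z)$. The data of $y$ and $Y$ at $z=1$ differ by $O(k)$. Gronwall's inequality now gives
$$
|y|+|\dot y|\le Cz^{-\lambda},\qquad|y-Y|+|\dot y-\dot Y|\le Ck\,z^{-1-\lambda},\qquad k/2\le z\le1. \tag{18}
$$

At $z=\varepsilon$ the second bound is $O(\varepsilon^{1-\lambda})$. The small-argument expansions of the Whittaker function [17, §13.14] then give
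$$
\Lambda=[1+o(1)]\times\begin{cases}-\nu a_\nu^2\,\varepsilon^{-2\nu},&\nu>0,\\ a_0^2\ln\varepsilon,&\nu=0,\\ i\delta\,\big(a_{-\nu}^2\varepsilon^{2i\delta}-a_\nu^2\varepsilon^{-2i\delta}\big),&\nu=i\delta.\end{cases} \tag{19}
$$
Here
$$
a_\nu=2^{iq}e^{-\pi q/2}(2i)^{1/2-\nu}\frac{\Gamma(2\nu)}{\Gamma(\frac12+\nu+iq)},
$$
and $a_0$ is the same expression without the factor $\Gamma(2\nu)$. The reflection formula gives $|a_0|^2=(1+e^{-2\pi q})/\pi$ and
$$
b_\pm:=\delta\,|a_{\pm i\delta}|^2=\frac{e^{\pm2\pi\delta}+e^{-2\pi q}}{2\sinh2\pi\delta},\qquad b_+-b_-=1 .
$$
In particular, the last expression in (19) has modulus at least $1$. Therefore, with a constant phase $\theta_0$,
$$
\gamma=[1+o(1)]\times\begin{cases}\nu^{-2}|a_\nu|^{-4}(qk)^{2\nu},&\nu>0,\\ 4\pi^2(1+e^{-2\pi q})^{-2}(\ln k)^{-2},&\nu=0,\\ \big|b_+-b_-e^{i(2\delta\ln k+\theta_0)}\big|^{-2},&\nu=i\delta.\end{cases} \tag{20}
$$

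### 2.6 Particle creation at the threshold

As in the short-distance argument of Fredenhagen and Haag [18], we rescale around the horizon. We have $h_\omega(k\xi)=Tk^{2i\sigma}U_k(\xi)$, where
$$
U_k(\xi)=e^{i\omega k\xi}(1+k\xi)\,\xi^{-1/2+i\sigma}e^{-i/\xi}\,y(1/\xi).
$$
Its limit as $k\to0$ is $U(\xi)=\xi^{-1/2+iq}e^{-i/\xi}Y(1/\xi)$.

Let $\alpha=|V'(0)|$, and define $X$ by $V(X(s))=V(0)-\alpha s$. Then $X$ is smooth, $X(0)=0$ and $X'(0)=1$. By (12),
$$
\mathcal P(\eta h_\omega)\big(V(0)-\alpha k\xi\big)=(-1)^{l+1}e^{i\chi(-\tau,0)}\,Tk^{2i\sigma}\,G_k(\xi), \tag{21}
$$
where
$$
G_k(\xi)=e^{i\chi(-\tau,x)-i\chi(-\tau,0)}\,\eta(x)\,U_k(x/k),\qquad x=X(k\xi).
$$
On compact subsets of $(0,\infty)$, $G_k\to U$ with all derivatives. We need convergence in the seminorm
$$
[G]^2=\frac1\pi\int_0^\infty p\,\Big|\int_0^\infty G(\xi)e^{ip\xi}d\xi\Big|^2dp ,
$$
which is $\|\cdot\|_-^2$ written in the variable $\xi$.

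Take a smooth dyadic partition $1=\sum_{j\ge0}\vartheta_j$, with $\vartheta_0$ supported in $\xi\le2$ and $\vartheta_j$ in $[2^{j-1},2^{j+1}]$ for $j\ge1$.

The piece $\vartheta_0G_k$ satisfies the hypotheses of Lemma 1 uniformly in $k$, with $\varphi=-2k/X(k\xi)$. Its Fourier integral converges for each $p$ and is uniformly $O((1+p)^{-2})$. By dominated convergence, $[\vartheta_0(G_k-U)]\to0$.

For $\xi\ge1$, (18) gives $|G_k|+|\xi G_k'|\le C\xi^{\lambda-1/2}$, and $G_k$ vanishes for $\xi\ge C/k$. By (A2), for $j\ge1$,
$$
[\vartheta_jG_k]\le C\,2^{j(\lambda-1/2)},\qquad[\vartheta_j(G_k-U)]\to0\ \text{ for each fixed }j. \tag{22}
$$
The same pointwise bounds give
$$
\|\eta h_\omega\|_{L^2}^2\le C|T|^2\,k\Big(1+\int_1^{2/k}\xi^{2\lambda-1}d\xi\Big). \tag{23}
$$

**(a) The case $\nu\ge\frac12$.** By (6) and (20), $|T|=O(k^{\nu-1/2})$, so (23) is bounded. Sum (22) over $2^j\le C/k$ and use (15). This gives $\mathcal N=O(1)$ for $\nu>\frac12$ and $\mathcal N=O(\ln^2k)$ for $\nu=\frac12$.

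**(b) The case $\nu^2<\frac14$, including imaginary $\nu$.** Now $\lambda<\frac12$, so (22) is summable and $[G_k-U]\to0$. By (20), $|T|^2=\omega\gamma/k\to\infty$. Together with (23), this makes the right side of (15) $o(|T|)$. To leading order, the negative-frequency part of $F_\omega$ is therefore that of (21) with $G_k$ replaced by $U$.

The function $U$ is analytic and bounded in the first quadrant, and tends to zero at infinity there. Jordan's lemma allows the Wick rotation $\xi=it$:
$$
\int_0^\infty Ue^{ip\xi}d\xi=i\,\mathcal I(p),\qquad\mathcal I(p)=e^{-\pi q}\int_0^\infty e^{-pt}(2t)^{iq}e^{-1/t}\,W_{-iq,\nu}(2/t)\,dt .
$$
We use the formula [19, §7.621]
$$
\int_0^\infty\zeta^{b-1}e^{-\zeta/2}W_{\kappa,\nu}(\zeta)\,d\zeta=\frac{\Gamma(b+\frac12+\nu)\,\Gamma(b+\frac12-\nu)}{\Gamma(b+1-\kappa)},\qquad \mathrm{Re}\,(b+\tfrac12\pm\nu)>0 .
$$
With $\kappa=-iq$ and $b=s-1-iq$, it gives for $\mathrm{Re}\,s>1$
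$$
\int_0^\infty p^{s-1}\mathcal I(p)\,dp=e^{-\pi q}\,4^{iq}\,2^{1-s}\,\Gamma(s-\tfrac12-iq+\nu)\,\Gamma(s-\tfrac12-iq-\nu).
$$
Since $\int_0^\infty t^{s-1}K_{2\nu}(2\sqrt t)\,dt=\frac12\Gamma(s+\nu)\Gamma(s-\nu)$, it follows that
$$
\mathcal I(p)=4^{1+iq}e^{-\pi q}(2p)^{-1/2-iq}K_{2\nu}\big(\sqrt{8p}\big).
$$

Insert this in (16) and (21), and use (17) and $k^{i\sigma}=k^{iq}[1+o(1)]$. The explicit powers of $k$ cancel, leaving
$$
\beta(q+k,p)=e^{i\theta(p)}\,\frac{\sqrt{2\alpha}}{\pi}\,e^{-\pi q}\,\frac{K_{2\nu}\big(\sqrt{8\alpha kp}\big)}{\Lambda(k)}+o\Big(\sqrt{\gamma/k}\Big)\quad\text{in }L^2(dp). \tag{24}
$$
The real phase $\theta(p)$ does not depend on $k$.

The Bessel function is real, and $\int_0^\infty tK_{2\nu}(t)^2dt=\pi\nu/\sin2\pi\nu$. Squaring (24) and integrating over $p$ removes $\alpha$, the only remaining trace of the collapse:
$$
\mathcal N(q+k)=\frac{\nu\,e^{-2\pi q}}{2\pi\sin2\pi\nu}\;\frac{\gamma(q+k)}{k}\,[1+o(1)]. \tag{25}
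$$
Here $\nu/\sin2\pi\nu$ equals $1/2\pi$ at $\nu=0$ and $\delta/\sinh2\pi\delta$ at $\nu=i\delta$.

By (20), $\mathcal N$ is of order $k^{2\nu-1}$ for $0<\nu<\frac12$. At $\nu=0$ it is asymptotic to $1/(4\cosh^2(\pi q)\,k\ln^2k)$. Both are integrable at $k=0$.

For $\nu=i\delta$, $\gamma$ is asymptotically periodic in $\ln k$, with mean
$$
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|b_+-b_-e^{i\theta}|^2}=\frac1{b_+^2-b_-^2}=\frac{\sinh2\pi\delta}{\cosh2\pi\delta+e^{-2\pi q}} .
$$
Integrating (25) then gives (3). We have proved the following.

**Result 2.** *The number of particles emitted over all time in the partial wave $(l,m)$ with $q<\omega<q+1$ is finite if and only if $q\le l+\frac12$. For $q>l+\frac12$ it diverges according to (3). Whenever $q^2>l(l+1)$, the spectrum at the threshold is given by (25) and (20), independently of $M(v)$ and $Q(v)$.*

Formula (24) also shows how the emission persists in time. Fix $g\in C_c^\infty(0,\infty)$ with $\int|g|^2=1$, and use in (8) the profile $\sqrt n\,g(n(\omega-q))$. This packet is smooth and purely non-superradiant. Its envelope on $\mathscr I^+$ is asymptotically a fixed function of $(u-n)/n$, so its weight in any bounded time interval tends to zero. Call its occupation number $\tilde N_n$, and put $\gamma_n=\gamma(q+1/n)$.

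Substituting $k=\kappa/n$ in (24) and rescaling $p$ gives
$$
\sqrt{\tilde N_n/\gamma_n}=\frac{\sqrt2\,e^{-\pi q}}{\pi}\left\|\int\frac{g(\kappa)e^{i\kappa}}{\sqrt{\gamma_n}\,\Lambda(\kappa/n)}\,K_{2\nu}\big(\sqrt{8\kappa p}\big)\,d\kappa\right\|_{L^2(dp)}+o(1).
$$
By (19), the functions $1/(\sqrt{\gamma_n}\,\Lambda(\kappa/n))$ approach, uniformly on the support of $g$, a compact family of continuous functions without zeros. The operator with kernel $K_{2\nu}(\sqrt{8\kappa p})$ is bounded and injective on $L^2(0,\infty)$. Indeed its Mellin multiplier is $2^{-s-1}\Gamma(s+\nu)\Gamma(s-\nu)$, which is bounded and nonzero on $\mathrm{Re}\,s=\frac12$. The norm above therefore lies between two positive constants for large $n$.

**Result 3.** *Let $q^2>l(l+1)$. For large $n$, $\tilde N_n$ is bounded above and below by positive multiples of*
$$
\begin{cases}n^{-2\nu},&q<l+\frac12,\\ (\ln n)^{-2},&q=l+\frac12,\\ 1,&q>l+\frac12.\end{cases} \tag{26}
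$$

## 3 Conclusion and discussion

Result 1 establishes the estimate of [7] for the exact field and adds the superradiant modes. Results 2 and 3 show that this estimate does not imply that the non-superradiant emission is finite.

For any nonzero charge, $s$-wave packets that approach the threshold as they move to late times empty no faster than a power of time. For $qQ>l+\frac12$ such packets do not empty at all, and the total number is infinite. This is the known condition for pair production in the near-horizon $AdS_2$ region [11]. Unlike the soft quanta of mirror models [9], the particles counted in (3) each carry energy at least $qQ/M$.

Formula (24) replaces the mirror coefficient $K_1$ of [5]. The order of the Bessel function becomes $2\nu$. This effect is missed by geometrical optics, because near the threshold the potential barrier reaches down to $r-M\sim k$, where the particles are created.

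The proofs cover the collapses (1) with the horizon forming in the flat interior, one partial wave at a time. We have not treated timelike stars, the limit $\omega\to0$, or convergence of the sum over $l$. The divergence for $qQ>\frac12$ needs only $l=0$. The background is also held fixed. With backreaction, the superradiant flux would move the hole away from extremality, and we expect this to cut off the logarithm in (3).

## Appendices

### A The particle number of the charged scalar field

For a tempered distribution $F$ on $\mathscr I^-$, let $\hat F(p)=(2\pi)^{-1/2}\int e^{ipv}F\,dv$ and
$$
\|F\|_\pm^2=2\int_0^\infty p\,|\hat F(\pm p)|^2dp. \tag{A1}
$$
Only the restriction of $\hat F$ to an open half-line enters. These seminorms are invariant under translations and dilations. Plancherel's theorem gives
$$
\|F\|_+^2+\|F\|_-^2\le2\|F\|_{L^2}\|F'\|_{L^2},\qquad\|F\|_\mp^2\le\frac{\|(\partial_v+i\omega)F\|_{L^2}^2}{2|\omega|}\quad(\pm\omega>0). \tag{A2}
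$$

In the in-vacuum, the expected number of quanta in a normalized outgoing packet is the squared Klein–Gordon norm of the part of $F$ with the opposite sign of frequency [1, 2, 7]. It equals $\|F\|_-^2$ for particles ($\omega>0$) and $\|F\|_+^2$ for antiparticles ($\omega<0$).

By (4), the Klein–Gordon flux $2\,\mathrm{Im}\int\bar\psi\,\partial_r\psi\,dr$ through a cone of constant $v$ changes only by the flux through $\mathscr I^-$. For the packet (8) it tends to $\operatorname{sign}\omega$ as $v\to\infty$. The map (11) preserves it, because $|\mathfrak m(s)|=1$ for imaginary $s$. Hence
$$
\|F\|_+^2-\|F\|_-^2=\operatorname{sign}\omega. \tag{A3}
$$

### B One theorem and three lemmas

We use the standard asymptotics at an irregular singular point of rank one.

**Theorem** [20, Ch. 7]. *For real $a\ne0$, $\sigma$ and $b$, the equation*
$$
(z\partial_z)^2y=\big[(l+\tfrac12)^2-(az+\sigma+b/z)^2\big]y
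$$
*has a unique solution of the form $z^{-1/2-i\sigma}e^{-iaz}[1+O(1/z)]$ as $z\to\infty$. The bracket is a smooth function of $1/z\in[0,\infty)$ and of $(a,\sigma,b)$.*

Smoothness follows by Cauchy estimates, since the asymptotic expansion holds in a sector, locally uniformly in complex parameters.

**Lemma 1.** *Let $\varphi$ and $b$ be smooth on $(0,\xi_0]$, with $\varphi$ real and $b$ vanishing near $\xi_0$. Suppose that $\varphi'\ge c_0\xi^{-2}$ with $c_0>0$, and that for all $i\ge0$*
$$
|(\xi\partial_\xi)^i\varphi|\le C_i\xi^{-1},\qquad|(\xi\partial_\xi)^ib|\le C_i .
$$
*Then $\big|\int_0^{\xi_0}e^{ip\xi+i\varphi}\,b\,d\xi\big|\le C_J(1+p)^{-J}$ for all $p\ge0$ and all $J$.*

*Suppose also that $\varphi$ and $b$ depend on $\omega$, and that $\partial_\omega^j\varphi$ and $\xi^j\partial_\omega^jb$ obey the displayed bounds for all $j$. Then the conclusion holds for all $\omega$-derivatives of the integral.*

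*Proof.* An integration by parts replaces $b$ by $Lb=\partial_\xi\big(ib/(p+\varphi')\big)$, with no boundary terms. We have $\xi(p+\varphi')\ge c_1(\xi^{-1}+\sqrt p)$ for some $c_1>0$. Applying $\xi\partial_\xi$ or $\partial_\omega$ to $(p+\varphi')^{-1}$ does not increase its order. Hence
$$
|\partial_\omega^j(e^{i\varphi}L^Kb)|\le C\,\xi^{-j}(\xi^{-1}+\sqrt p)^{-K}.
$$
Take $K=j+2J$. ∎

The next statement is mode stability on the real axis. It was obtained by Gajic [14] with the method of Teixeira da Costa [21]. We include a short proof by Fourier transform, as used for Kerr in [22].

**Lemma 2.** *$A\ne0$ for real $\omega\ne0,q$.*

*Proof.* If $k/\omega>0$, then $|A|^2\ge k/\omega$. So let $0<\omega<q$ and suppose that $A=0$.

The function $\zeta=e^{i\Theta}x^{-1/2}w_H$ is then $O(1/x)$ and smooth in $1/x$ at infinity. With $\Pi=\omega x^2+\sigma x+k$, it solves
$$
(x^2\zeta'-2i\Pi\zeta)'+\big(i\Pi'-l(l+1)\big)\zeta=0 .
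$$
Since $x^2\zeta'-2i\Pi\zeta\to0$ as $x\to0$, the extension of $\zeta$ by zero solves this equation on $\mathbb R$ as a distribution.

Let $f(p)=\int_0^\infty e^{-2ipx}\zeta\,dx$. It is smooth for $p>0$. As $p\to\infty$ it decays rapidly with its derivatives: near $x=0$ use the complex conjugate of Lemma 1, since $k<0$, and elsewhere integrate by parts. It satisfies
$$
\big(p(p-\omega)f'\big)'+i\sigma(2pf'+f)+\big(4kp-l(l+1)\big)f=0 .
$$
The quantity $p(p-\omega)\,\mathrm{Im}(\bar ff')+\sigma p|f|^2$ is constant, and hence zero.

If $\sigma\ne0$, this gives $f(\omega)=0$. The exponents at $p=\omega$ are $0$ and $-2i\sigma$, so $f=0$ on $(\omega,\infty)$. If $\sigma=0$, multiply the equation by $\bar f$ and integrate over $(\omega,\infty)$. Since $k<0$, the same conclusion follows.

But $f$ belongs to the Hardy space of the lower half-plane, so it vanishes identically. This contradicts $\zeta\ne0$. ∎

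For the last lemma, put $\|f\|_*=\|f/(1+x)\|_{L^2(0,\infty)}$. Let $I$ be a compact frequency interval containing neither $0$ nor $q$. Let $\mathcal S_i$ denote the families $e^{2i\Theta}x^ib(\omega,x)$, where $i\ge0$ in the exponent of $x$ is an integer, and $b$ is smooth on $I\times[0,\infty)$ and vanishes for $x\ge2$.

**Lemma 3.** *Equations (9)–(11) define a continuous linear map from data $(\psi_0,c)$, normed by $\|\psi_0\|_*+|c|$, to tempered distributions $F$ on $v<0$. It has the following properties.*

*(a) If $c=0$ and $\psi_0$ is supported in $[0,2]$, then $F(0)=0$ and $\|F-\mathcal P\psi_0\|_{H^1}\le C\|\psi_0\|_{L^2}$.*

*(b) If $\psi_0\in H^1_{\rm loc}$ vanishes for $x\le1$, then $F(0)=c$ and, uniformly for real $\omega$ in bounded sets,*
$$
\|(\partial_v+i\omega)F\|_{L^2(-\infty,0)}\le C\big(|c|+\|\psi_0\|_*+\|(\partial_x-2i\omega)(\psi_0-c)\|_{L^2}\big).
$$

*(c) If $c=0$ and $\psi_0\in\mathcal S_0$, then for each $J$ we can write $F=\mathcal Pf+E$ with $f\in\mathcal S_0$ and $E\in C^J(I;H^1)$.*

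*Proof.* Let $\mathcal X$ be the space of functions with $f(0)=0$ and finite norm $|f(\infty)|+\|f-f(\infty)\|_{H^1}$. Since $|\mu|\le C(1+x)^{-2}$, the Cauchy–Schwarz and Hardy inequalities give
$$
\Big\|\int_0^x\mu\Psi\Big\|_{\mathcal X}\le C\|\Psi\|_* .
$$
Multiplication by $e^{\pm i\chi}$ is bounded on $\mathcal X$, and $\|f\|_*\le C\|f\|_{\mathcal X}$. The Volterra series for (9) therefore converges, and
$$
\sup_v\|\mathcal V\Psi\|_{\mathcal X}+\sup_{-\tau\le v\le0}|F'|\le C\|\psi_0\|_* . \tag{B1}
$$
Outside the horizon we thus have $\psi_1=e^{i\chi}\psi_0+\psi_2$, with $\|\psi_2\|_{\mathcal X}\le C\|\psi_0\|_*$ and $\psi_2(\infty)=c_1-c$. Inside the horizon, $\psi_1=0$.

By Hardy's inequality, $H_j$ is bounded on $L^2(0,\infty)$ for $j\ge0$. For $j\ge1$,
$$
\frac{H_j\psi_1}{r}=H_{j-1}\frac{\psi_1}{r},\qquad(H_j\psi_1)'=\frac{jH_j\psi_1-\psi_1}{r}. \tag{B2}
$$
Both functions are bounded in $L^2$ by $C\|\psi_0\|_*$. This proves the continuity statement.

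(a) Here $\|\psi_1-c_1\|_{L^2}\le C\|\psi_0\|_{L^2}$. With (B2), each $H_j(\psi_1-c_1)$ is bounded in $H^1$. The remaining term of (11) is $\mathcal P\psi_0+(-1)^{l+1}(\psi_2-c_1)$. The formulas (10) and (11) agree at $v=-\tau$, so (B1) completes the estimate.

(b) Let $Z=(\partial_r-2i\omega)(\psi_1-c_1)$. Outside the horizon,
$$
\psi_1-c_1=e^{i\chi}(\psi_0-c)+c\,(e^{i\chi}-1)+\big(\psi_2-\psi_2(\infty)\big).
$$
Since $\partial_x\chi$ and $\partial_x\rho-1$ are $O(x^{-2})$, the norm $\|Z\|_{L^2}$ obeys the stated bound. Integration by parts gives
$$
(\partial_r-2i\omega)H_j(\psi_1-c_1)=(H_j\psi_1)'+\frac{\psi_1}{r}-(j+1)H_j\frac{\psi_1}{r}+H_jZ ,
$$
and each term on the right obeys the same bound. In (11) we have $\partial_v+i\omega=-\frac12(\partial_r-2i\omega)$. The interval $-\tau\le v\le0$ is covered by (B1).

(c) If $f\in\mathcal S_j$, then $f-\partial_x\big(x^2f/(2ik)\big)\in\mathcal S_{j+1}$. Iterating,
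$$
f=\partial_xf_1+f_2,\qquad f_1\in\mathcal S_{j+2},\qquad f_2\in\mathcal S_J\subset C^J(I;L^2). \tag{B3}
$$
The classes $\mathcal S_j$ are preserved by multiplication by smooth functions. Hence $\mathcal V$ maps $\mathcal S_j$ into $\mathcal S_{j+2}+C^J(I;\mathcal X)$, uniformly in $v$. It also maps families that are $C^J$ in the norm $\|\cdot\|_*$ into $C^J(I;\mathcal X)$. The identity
$$
\Psi=\sum_{j=0}^J\mathcal V^j\psi_0+\mathcal V(1-\mathcal V)^{-1}\mathcal V^J\psi_0
$$
then shows that $\Psi\in\mathcal S_0+C^J(I;\mathcal X)$.

By (B3), $F'(v)=\int_0^\infty\mu\Psi\,dx$ is $C^J$ in $\omega$, uniformly on $[-\tau,0]$. Finally, apply (B3) to the integrand of each $H_j$ in (11), written in the variable $x$. The $\mathcal S_0$ part of $\psi_1$ contributes an element of $\mathcal S_2+C^J(I;H^1)$. The rest of $\psi_1-c_1$ lies in $C^J(I;H^1)$, and so does its image under $H_j$, by (B2). ∎
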